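\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\QSV}{\mathrm{QSV}}
\newcommand{\NCP}{\mathrm{NCP}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\lt}{\mathsf{lt}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title{Telescoping products, partial sums and the quasisymmetric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\QSV_n\subseteq\QQ^n$ be the set of noncrossing permutations, viewed as points. Bergeron and Gagnon found generators $P_\alpha$ for the vanishing ideal of $\QSV_n$, and showed that its top-degree ideal is generated by the quasisymmetric polynomials without constant term. We give a short, self-contained proof of this theorem. The $P_\alpha$ are the coefficients of a single noncommutative product, which telescopes at every point of $\QSV_n$. The required dimension bound comes from multiplying sequences of quasisymmetric polynomials and taking their partial sums. In particular, the Catalan dimension theorem of Aval, Bergeron and Bergeron is a consequence of the proof and is not assumed.
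\end{abstract}

\maketitle

\section{Introduction}

The quasisymmetric polynomials of Stanley and Gessel~\cite{Gessel} form a subring $\QSym_n$ of $R_n=\QQ[x_1,\ldots,x_n]$ containing the symmetric polynomials. Aval, F.~Bergeron and N.~Bergeron~\cite{ABB} proved that the ideal $\langle\QSym_n^+\rangle$ generated by those without constant term has codimension $C_n$, the $n$th Catalan number. For symmetric polynomials the codimension is $n!$, and this number counts points: the ideal consists of top-degree parts of equations for the set $S_n\subseteq\QQ^n$; see~\cite{GP}.

Bergeron and Gagnon~\cite{BG} discovered the corresponding points for $\QSym_n$. They form a set $\QSV_n\subseteq S_n$ indexed by noncrossing partitions, and they are cut out by explicit deformations $P_\alpha$ of the monomial quasisymmetric polynomials $M_\alpha$. Write $\bI(\QSV_n)$ for the vanishing ideal, and $\gr(I)$ for the ideal generated by the top-degree components of the elements of an ideal $I$. Our purpose is to give a simpler proof of their main result, \cite[Theorem 6.3]{BG}.

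\begin{mainthm}
The polynomials $P_\alpha$, for nonempty compositions $\alpha$ with at most $n$ parts, generate $\bI(\QSV_n)$, and
\[
\gr\big(\bI(\QSV_n)\big)=\langle\QSym_n^+\rangle .
\]
\end{mainthm}

As in~\cite{BG}, the theorem follows by comparing dimensions once two facts are known:
\begin{enumerate}[label=(\roman*),itemsep=1ex]
\item every $P_\alpha$ vanishes on $\QSV_n$, and
\item $\dim R_n/\langle\QSym_n^+\rangle\le C_n$.
\end{enumerate}
All of the difficulty lies in these two facts, and we give a new proof of each.

In~\cite{BG}, fact (i) is proved for a single cycle by a sign-reversing involution, and then in general by regrouping the terms of $P_\alpha$ according to nested blocks. In Section~\ref{sec:vanishing} we observe that the $P_\alpha$ are the coefficients of a product $H(x_1)H(1)^{-1}\cdots H(x_n)H(n)^{-1}$, so that (i) becomes a cancellation valid in any group. The series $H$ is familiar from noncommutative symmetric functions~\cite{GKLLRT}. Alternating products of this kind correspond to the virtual alphabets of Aval, F\'eray, Novelli and Thibon~\cite{AFNT}, who used the cancellation of equal adjacent letters to study functions on Young diagrams.

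Fact (ii) is quoted in~\cite{BG} from~\cite{ABB}. There it rests on a family of polynomials defined from the fundamental basis by a recursion with subtractions, whose leading terms are determined in~\cite{AB}. Later approaches use forest polynomials~\cite{NT} and quasisymmetric divided differences~\cite{NST}. In Section~\ref{sec:spanning} we obtain the same leading terms by one short induction, using only products and partial sums, so that they can be read off directly. Our polynomials are close relatives of the forest polynomials of Nadeau and Tewari~\cite{NT}, and the use of partial sums of sequences goes back to Rota~\cite{Rota}. No results from these theories are needed.

The theorem has also been generalized by Bergeron, Gagnon, Nadeau, Spink and Tewari. They show that all equivariantly quasisymmetric polynomials are constant on noncrossing permutations~\cite{BGNST1}, and use double forest polynomials to compute the equivariant cohomology of a quasisymmetric flag variety~\cite{BGNST2}. That work gives much more information than ours, at the cost of a substantial theory. Our proof assumes only that $\QSym_n$ is a ring, along with two standard Catalan counts.

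The set $\QSV_n$ also gives a basis of the Temperley--Lieb algebra $\TL_n(2)$. Section~\ref{sec:TL}, which is not needed for Theorem~\ref{thm:main}, contains a direct proof of this in the general form found in~\cite{BG}. We do not revisit the results of~\cite{BG} on the Bruhat order.

\section{Preliminaries}

In this section we fix notation for the points (Section~\ref{sec:ncp}), the polynomials (Section~\ref{sec:qsym}) and the ideals (Section~\ref{sec:gr}). Throughout, $n\ge1$ and $[n]=\{1,\ldots,n\}$.

\subsection{Noncrossing partitions and the set $\QSV_n$}\label{sec:ncp}

A partition of a finite set of integers is \emph{noncrossing} if there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another. The set $\NCP_n$ of noncrossing partitions of $[n]$ has $C_n$ elements~\cite[Exercise 6.19(pp)]{Stanley}.

For a noncrossing partition $\lambda$, let $Q_\lambda$ be the permutation which acts on each block $\{b_1<\cdots<b_r\}$ by
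\[
b_1\mapsto b_r,\qquad b_j\mapsto b_{j-1}\quad(1<j\le r).
\]
These permutations were studied by Biane~\cite{Biane}. Identifying $\sigma\in S_n$ with the point $(\sigma_1,\ldots,\sigma_n)\in\QQ^n$, set
\[
\QSV_n=\{Q_\lambda \mid \lambda\in\NCP_n\}.
\]
For example, $\QSV_3=\{123,132,213,312,321\}$. The cycles of $Q_\lambda$ determine $\lambda$, so $|\QSV_n|=C_n$.

\subsection{Quasisymmetric polynomials}\label{sec:qsym}

A \emph{composition} $\alpha=(\alpha_1,\ldots,\alpha_p)$ is a finite sequence of positive integers, and
\[
M_\alpha=\sum_{1\le i_1<\cdots<i_p\le n}x_{i_1}^{\alpha_1}\cdots x_{i_p}^{\alpha_p}.
\]
Thus $M_\emptyset=1$, and $M_\alpha=0$ if $p>n$. The span of the $M_\alpha$ is the ring $\QSym_n$~\cite{Gessel}, and those with $1\le p\le n$ generate the ideal $\langle\QSym_n^+\rangle$. For $0\le k\le n$, we write $M_\alpha(x_1,\ldots,x_k)$ for the result of setting $x_{k+1}=\cdots=x_n=0$.

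For nonempty $\alpha$, the \emph{vanishing polynomial} of~\cite{BG} is
\begin{equation}\label{eq:P}
P_\alpha=\sum_{\substack{1=f_1<\cdots<f_{\ell+1}=p+1\\ 1\le i_1<\cdots<i_\ell\le n}}\;
\prod_{j=1}^{\ell}\Big(\big(x_{i_j}^{\alpha_{f_j}}-i_j^{\alpha_{f_j}}\big)\prod_{s=f_j+1}^{f_{j+1}-1}\big(-i_j^{\alpha_s}\big)\Big),
\end{equation}
where $\ell$ ranges from $1$ to $p$. Only the summands with $\ell=p$ reach degree $\alpha_1+\cdots+\alpha_p$, so
\begin{equation}\label{eq:top}
P_\alpha=M_\alpha+\text{terms of lower degree}\qquad(1\le p\le n).
\end{equation}

\begin{rem}
The last factor in~\eqref{eq:P} is printed as $(-i_j)^{\alpha_s}$ in~\cite[Section 6.1]{BG}. We follow the worked example and the proof given there, in which the sign stands outside the power. The literal reading would give $P_{(1,2)}(2,1)=-6$ for $n=2$.
\end{rem}

\subsection{Top-degree ideals and leading terms}\label{sec:gr}

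For every ideal $I\subseteq R_n$ we have
\begin{equation}\label{eq:gr}
\dim R_n/\gr(I)=\dim R_n/I .
\end{equation}
Indeed, if $F_d$ is the image in $R_n/I$ of the polynomials of degree at most $d$, then $F_d/F_{d-1}$ is the degree $d$ part of $R_n/\gr(I)$.

We write $\lt(f)$ for the leading term of $f\ne0$ in the graded lexicographic order with $x_1>\cdots>x_n$, so that $\lt(fg)=\lt(f)\lt(g)$. A monomial $x_{i_1}\cdots x_{i_d}$ with $i_1\le\cdots\le i_d$ is \emph{Dyck} if $i_j>j$ for all $j$. For $n=3$, the Dyck monomials are $1,\,x_2,\,x_3,\,x_2x_3,\,x_3^2$.

There are $C_n$ Dyck monomials. To see this, pad the indices to length $n$ with copies of $n+1$ and put $a_j=n+2-i_{n+1-j}$. This is a bijection onto the sequences $1\le a_1\le\cdots\le a_n$ with $a_j\le j$, which are counted in~\cite[Exercise 6.19(s)]{Stanley}.

\section{The quasisymmetric variety}

In this section we prove the main theorem. We first deduce it from two propositions, which are then proved in Sections~\ref{sec:vanishing} and~\ref{sec:spanning}.

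\begin{prop}\label{prop:vanishing}
We have $P_\alpha(\sigma)=0$ for all nonempty $\alpha$ and all $\sigma\in\QSV_n$.
\end{prop}

\begin{prop}\label{prop:spanning}
The Dyck monomials span $R_n/\langle\QSym_n^+\rangle$.
\end{prop}

\begin{thm}\label{thm:main}
Let $I_n\subseteq R_n$ be the ideal generated by the $P_\alpha$, for nonempty compositions $\alpha$ with at most $n$ parts. Then
\[
I_n=\bI(\QSV_n)\qquad\text{and}\qquad \gr\big(\bI(\QSV_n)\big)=\langle\QSym_n^+\rangle .
\]
\end{thm}

\begin{proof}
Equation~\eqref{eq:top} gives $\langle\QSym_n^+\rangle\subseteq\gr(I_n)$, and Proposition~\ref{prop:vanishing} gives $I_n\subseteq\bI(\QSV_n)$. By Proposition~\ref{prop:spanning} and Equation~\eqref{eq:gr},
\begin{align*}
C_n\ \ge\ \dim R_n/\langle\QSym_n^+\rangle\ &\ge\ \dim R_n/\gr(I_n)\\
&=\ \dim R_n/I_n\ \ge\ \dim R_n/\bI(\QSV_n)\ =\ C_n .
\end{align*}
The last equality holds because every function on a finite set of points is polynomial. Hence equality holds throughout, and both containments are equalities.
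\end{proof}

The same chain of equalities recovers the theorem of~\cite{ABB}.

\begin{cor}
The space $R_n/\langle\QSym_n^+\rangle$ has dimension $C_n$, and the Dyck monomials are a basis.
\end{cor}

\subsection{The vanishing polynomials as a product}\label{sec:vanishing}

Let $y_1,y_2,\ldots$ be noncommuting variables, and write $y_\alpha=y_{\alpha_1}\cdots y_{\alpha_p}$. We work in the ring of formal series $\sum_\alpha c_\alpha y_\alpha$ with central coefficients $c_\alpha\in R_n$. Set
\[
H(z)=1+zy_1+z^2y_2+z^3y_3+\cdots .
\]
Inverting $H(i)$ by the geometric series, we find
\begin{align*}
H(x_i)H(i)^{-1}&=1+\big(H(x_i)-H(i)\big)H(i)^{-1}\\
&=1+\sum_{\gamma=(\gamma_1,\ldots,\gamma_r)\ne\emptyset}(x_i^{\gamma_1}-i^{\gamma_1})(-i^{\gamma_2})\cdots(-i^{\gamma_r})\,y_\gamma .
\end{align*}
Multiply these series for $i=1,\ldots,n$, in that order. A contribution to the coefficient of $y_\alpha$ comes from cutting $\alpha$ into $\ell$ nonempty pieces, starting at positions $f_1<\cdots<f_\ell$, and taking these pieces from factors $i_1<\cdots<i_\ell$. This is exactly the sum~\eqref{eq:P}, so
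\begin{equation}\label{eq:product}
H(x_1)H(1)^{-1}\,H(x_2)H(2)^{-1}\cdots H(x_n)H(n)^{-1}=1+\sum_{\alpha\ne\emptyset}P_\alpha\,y_\alpha .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
Put $g_i=H(i)$. By~\eqref{eq:product}, it suffices to show that for each noncrossing partition $\lambda$ of a set $X\subseteq[n]$,
\[
\prod_{i\in X}g_{Q_\lambda(i)}\,g_i^{-1}=1,
\]
where the factors are in increasing order of $i$. This is clear if $X$ is empty. Otherwise, choose a block $\{b_1<\cdots<b_r\}$ with $b_r-b_1$ minimal. Its elements are consecutive in $X$, since any other block with an element between $b_1$ and $b_r$ would lie entirely between them. The corresponding factors are therefore adjacent, and their product is
\[
(g_{b_r}g_{b_1}^{-1})(g_{b_1}g_{b_2}^{-1})\cdots(g_{b_{r-1}}g_{b_r}^{-1})=1 .
\]
Delete this block and apply induction on $|X|$.
\end{proof}

\subsection{Leading terms from partial sums}\label{sec:spanning}

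To find elements of $\langle\QSym_n^+\rangle$, we let the number of variables vary. Let $\cA$ be the $R_n$-module of sequences $u=(u_0,u_1,\ldots,u_n)$ of the form
\[
u_k=\sum_\alpha c_\alpha\,M_\alpha(x_1,\ldots,x_k),
\]
where the sum is finite and the coefficients $c_\alpha\in R_n$ do not depend on $k$. Taking $\alpha=\emptyset$ shows that $\cA$ contains all constant sequences. It has three further properties.
\begin{enumerate}[label=(\alph*),itemsep=1ex]
\item \emph{If $u\in\cA$ and $u_0=0$, then $u_n\in\langle\QSym_n^+\rangle$.} Indeed, $u_0=c_\emptyset$.

\item \emph{$\cA$ is closed under termwise products.} Each $M_\alpha M_\beta$ is a $\QQ$-linear combination of the $M_\gamma$, and this identity survives setting $x_{k+1}=\cdots=x_n=0$.

\item \emph{If $u\in\cA$, then so is the sequence $(Su)_k=x_1u_1+\cdots+x_ku_k$.} This follows by $R_n$-linearity from
\[
\sum_{r=1}^k x_rM_\alpha(x_1,\ldots,x_r)=\big(M_{(\alpha_1,\ldots,\alpha_p,1)}+M_{(\alpha_1,\ldots,\alpha_{p-1},\alpha_p+1)}\big)(x_1,\ldots,x_k).
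\]
The two terms on the right collect the monomials of $M_\alpha(x_1,\ldots,x_r)$ which respectively omit and involve $x_r$. The second term is absent if $\alpha=\emptyset$.
\end{enumerate}

We now build sequences which vanish on a given interval. A product joins two such intervals, and a partial sum extends one by a single step.

\begin{lem}\label{lem:key}
Let $0\le a\le b\le n$, and let $m=x_{i_{a+1}}\cdots x_{i_b}$, where $i_{a+1}\le\cdots\le i_b$ and $j\le i_j\le b$ for each $j$. Then some $u\in\cA$ satisfies
\[
u_k=0\quad\text{for }a\le k<b,\qquad\text{and}\qquad \lt(u_k)=m\quad\text{for }b\le k\le n .
\]
\end{lem}

\begin{proof}
We use induction on $b-a$. If $a=b$, take the constant sequence $1$. Now let $a<b$, and note that $i_b=b$.

Suppose first that $i_c=c$ for some $a<c<b$. Then $x_{i_{a+1}}\cdots x_{i_c}$ satisfies the hypothesis for the pair $(a,c)$, and $x_{i_{c+1}}\cdots x_{i_b}$ satisfies it for $(c,b)$. By (b), we may take $u$ to be the product of the two resulting sequences.

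Otherwise, $i_j\ge j+1$ for all $a<j<b$. Setting $i'_{j+1}=i_j$, we see that $m/x_b=x_{i'_{a+2}}\cdots x_{i'_b}$ satisfies the hypothesis for $(a+1,b)$. Let $v$ be the resulting sequence, and put $u_k=(Sv)_k-(Sv)_a$. Then $u\in\cA$ by (c). Since $v_{a+1}=\cdots=v_{b-1}=0$, we have $u_k=0$ for $a\le k<b$, and
\[
u_k=x_bv_b+x_{b+1}v_{b+1}+\cdots+x_kv_k\qquad\text{for }k\ge b .
\]
Each of $v_b,\ldots,v_k$ has leading term $m/x_b$, so $\lt(u_k)=m$.
\end{proof}

For example, take $(a,b)=(0,3)$ and $m=x_2x_3^2$, and write $p_k=x_1+\cdots+x_k$. The proof produces
\[
u_n=\sum_{k=1}^n x_k(p_k-p_1)(p_k-p_2)=\sum_{k=3}^n x_k(x_2+\cdots+x_k)(x_3+\cdots+x_k).
\]
The first expression lies in $\langle\QSym_n^+\rangle$ by (a)--(c), and the second visibly has leading term $x_2x_3^2$.

\begin{proof}[Proof of Proposition~\ref{prop:spanning}]
Let $x_{i_1}\cdots x_{i_d}$, with $i_1\le\cdots\le i_d$, be a monomial which is not Dyck, and let $b$ be the least index with $i_b\le b$. For $j<b$ we have $j<i_j\le i_b\le b$. It follows that $i_b=b$, and in particular $b\le n$. Lemma~\ref{lem:key} with $a=0$ now gives $u\in\cA$ with $u_0=0$ and $\lt(u_n)=x_{i_1}\cdots x_{i_b}$. By (a), the polynomial $u_n\,x_{i_{b+1}}\cdots x_{i_d}$ lies in $\langle\QSym_n^+\rangle$. Modulo this ideal, our monomial is therefore a linear combination of smaller monomials. Induction on the monomial order finishes the proof.
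\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Temperley--Lieb bases}\label{sec:TL}

In this section we reprove \cite[Theorem 5.3]{BG}, whose original proof straightens $321$-patterns along the Bruhat order. We use instead the classical action of $\TL_n(2)$ on $(\CC^2)^{\otimes n}$, described here in terms of subsets of $[n]$.

The $\CC$-algebra $\TL_n(2)$ has generators $e_1,\ldots,e_{n-1}$ and relations $e_i^2=2e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_ie_j=e_je_i$ for $|i-j|>1$. It is well known to have dimension $C_n$. Writing $s_i=(i\ \,i{+}1)$, there is a homomorphism $\phi:\CC S_n\to\TL_n(2)$ with $\phi(s_i)=1-e_i$.

For $\lambda\in\NCP_n$, let $\lambda^-$ be the set of elements which are not least in their block, and $\lambda^+$ the set of those which are not greatest. These sets determine $\lambda$: reading from left to right, join each element of $\lambda^-$ to the largest unused element of $\lambda^+$ smaller than it. The \emph{excedance class} of $\lambda$ is
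\[
\cC_\lambda=\big\{w\in S_n \;\big|\; \{i\mid w_i<i\}=\lambda^-\text{ and }w(\lambda^-)=\lambda^+\big\},
\]
and it contains $Q_\lambda$.

\begin{thm}
For any choice of elements $w_\lambda\in\cC_\lambda$, the $\phi(w_\lambda)$ with $\lambda\in\NCP_n$ are a basis of $\TL_n(2)$. In particular, $\phi(\QSV_n)$ is a basis, as follows also from Zinno~\cite{Zinno}.
\end{thm}

\begin{proof}
Let $V$ be the permutation module of $S_n$ whose basis is the set of subsets of $[n]$. The operators $E_i=1-s_i$ on $V$ satisfy the defining relations of $\TL_n(2)$. Only $E_iE_{i\pm1}E_i=E_i$ needs comment. The difference of its two sides is the signed sum of the permutations of three consecutive letters, and this kills every subset $A$, because some transposition of those letters fixes $A$. So $V$ is a $\TL_n(2)$-module with $\phi(w)A=w(A)$.

Define
\[
d(\lambda)=\sum_{i\in\lambda^-}\big(i-\tfrac12\big)-\sum_{i\in\lambda^+}i .
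\]
If $w_\mu(\lambda^-)=\lambda^+$, then
\[
d(\lambda)=\sum_{i\in\lambda^-}\big(i-w_\mu(i)-\tfrac12\big)\ \le\ \sum_{i\in\mu^-}\big(i-w_\mu(i)-\tfrac12\big)=d(\mu),
\]
since the summand is positive for $i\in\mu^-$ and negative for all other $i$. Equality forces $\lambda^-=\mu^-$, hence $\lambda^+=\mu^+$ and $\lambda=\mu$. Thus the matrix whose $(\lambda,\mu)$ entry is the coefficient of $\lambda^+$ in $\phi(w_\mu)\lambda^-$ is unitriangular when $\NCP_n$ is sorted by $d$. The $C_n$ elements $\phi(w_\mu)$ are therefore linearly independent, and so form a basis.
\end{proof}

\end{document}
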